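\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\def\cc{\mathbb C}
\def\rr{\mathbb R}
\def\zz{\mathbb Z}
\def\bb{\mathbf b}
\def\la{\lambda}
\def\ka{\kappa}
\def\mcl{\mathcal L}
\def\mcn{\mathcal N}
\def\mch{\mathcal H}
\def\sj{\mathsf J}
\def\tr{\operatorname{tr}}

\title{On quasienergy crossings of a two-level system in a monochromatic field, Bessel kernel and Painlev\'e 3 equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A two-level quantum system in a static field $\bb\in\rr^3$ and a monochromatic field has two quasienergies. Their {\it crossings} are responsible for coherent destruction of tunneling, and they are the band touching points of a Dirac or Weyl cone under light. Outside the circularly polarized case their location has been studied by perturbation theory and numerically. We find all the crossings, for every amplitude and every polarization. We show that 1) for non-circular polarization they are labelled by an integer $\ell$ and are given by an explicit solution of a Painlev\'e system, built from the discrete Bessel kernel; 2) for linear polarization the nontrivial crossings form disjoint strictly monotone curves, each joining a multiphoton resonance to a zero $j_{\ell,k}$ of a Bessel function; 3) for elliptic polarization they form nested pairs of conical points of opposite chirality. As the amplitude grows, these pairs annihilate in order, and no crossing is ever born. The annihilation threshold of the $k$-th pair tends to $j_{\ell,k}$ in the linear limit and to $\ell+2k-1$ in the circular limit. We also list all the gap closings of the two-dimensional Dirac cone.
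\end{abstract}

\tableofcontents

\section{Introduction and main results}

\subsection{Driven two-level system. Introduction and brief description of main results}

Consider a spin $\frac12$ in a field that is the sum of a constant vector and a harmonic oscillation. After an affine change of time and a rotation of space, its Schr\"odinger equation becomes
\begin{equation}\label{rabi}
i\dot\psi=\tfrac12\big((b_1+A\cos t)\sigma_1+(b_2+B\sin t)\sigma_2+b_3\sigma_3\big)\psi,\qquad A\geq B\geq0,\quad A>0 .
\end{equation}
Here $\sigma_j$ are the Pauli matrices and $\bb=(b_1,b_2,b_3)$ is the {\it static field}. The polarization is {\it linear} if $B=0$, {\it elliptic} if $A>B>0$, and {\it circular} if $A=B$. Let $\mathcal U(t)\in SU(2)$ be the fundamental matrix with $\mathcal U(0)=I$. The {\it monodromy} $U=\mathcal U(2\pi)$ has eigenvalues $e^{\pm2\pi i\varepsilon}$, and the numbers $\pm\varepsilon\in\rr/\zz$ are the {\it quasienergies}.

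\begin{definition}
A static field $\bb$ is a {\it crossing} for given $A$, $B$, if the two quasienergies coincide, that is, if $U=\pm I$.
\end{definition}

For $B=0$ equation (\ref{rabi}) describes a driven qubit with detuning $b_1$ and tunnel coupling $\delta=\sqrt{b_2^2+b_3^2}$. Its crossings cause coherent destruction of tunneling \cite{gdjh,gh}. If $\bb$ is a momentum, then (\ref{rabi}) describes a Weyl cone under light, and the crossings are its Floquet--Weyl nodes \cite{brko}. The case $b_3=0$ is the Dirac cone of irradiated graphene \cite{oa}. The following results are known.

1) For circular polarization and $b_1=b_2=0$ the equation is explicitly solvable \cite{rabi}. The nodes of the corresponding Weyl cone were studied in \cite{brko}.

2) For linear polarization, integer detuning $\ell$ and small $\delta$, perturbation theory places the crossings near the zeros of the Bessel function $J_\ell(A)$, see \cite{shir,gh}.

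3) For linear polarization and zero detuning, numerical computations of F.Grossmann and P.H\"anggi \cite{gh} and of C.E.Creffield \cite{cref} show curves of crossings going from the zeros of $J_0$ to the points $A=0$, $\delta=2k$. An empirical formula for these curves is given in \cite{cref}.

4) S.Kohler and J.Casado-Pascual \cite{kc} explained the exact crossings at integer detuning by a hidden symmetry. Topological charges of the crossings in the plane $(b_1,A)$ were studied in \cite{kg}.

5) The quasienergy can be expressed through continued fractions \cite{at}, infinite determinants \cite{gbd} or Heun functions \cite{xh}. For elliptic polarization and $b_1=b_2=0$, H.-J.Schmidt \cite{schm} studied its zeros numerically and by power series.

The exact expressions in 5) allow one to compute a crossing, but they do not tell how many crossings there are or how they are arranged. To our knowledge, the following problem has remained open.

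\begin{problem}\label{prob}
Find all the crossings of (\ref{rabi}) and describe their motion as the amplitude grows. Can new crossings be born in a strong field?
\end{problem}

We solve Problem \ref{prob} completely. Theorem \ref{texpl} gives an explicit parametrization of the crossings. Theorem \ref{tlin} proves the picture from 3) and extends it to every detuning. Our main result is Theorem \ref{tell}, which describes the crossings for elliptic polarization. Theorem \ref{tplan} treats the Dirac cone.

For non-circular polarization we use the parameters
$$s=\sqrt{A^2-B^2},\qquad \eta=\frac Bs;\qquad\text{thus }\ A=s\sqrt{1+\eta^2},\quad B=s\eta .$$
The number $\eta$ is the shape of the polarization ellipse, and $s$ is its size. By $j_{\ell,k}$ we denote the $k$-th positive zero of $J_\ell$.

\subsection{Crossings and nonlinear Bessel functions}

Fix an integer $\ell\geq0$. In the space of square-summable sequences indexed by $j\geq0$ consider the Hankel matrix, its square and the vector
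$$\sj=\big(J_{\ell+1+j+k}(s)\big)_{j,k\geq0},\qquad K=\sj^2,\qquad f=\big(J_{\ell+j}(s)\big)_{j\geq0}.$$
The operator $\sj$ is of trace class and entire in $s$. The matrix $K$ is the discrete Bessel kernel \cite{boo}, and $K\geq0$ for real $s$. Let $e_0=(1,0,0,\dots)$.

\begin{definition}
The {\it nonlinear Bessel function} is
\begin{equation}\label{defx}
x_\ell(s,\ka)=\ka\,\big\langle(1+\ka^2K)^{-1}f,\,e_0\big\rangle .
\end{equation}
\end{definition}

It is analytic for real $s$, $\ka$, odd in $\ka$, and equal to $\ka J_\ell(s)+O(\ka^3)$.

\begin{theorem}\label{texpl}
Let $A>B\geq0$. If $B=0$, rotate about the first axis so that $b_2=0$. Then $\bb$ is a crossing, if and only if there exist an integer $\ell\geq0$ and a real $\ka$ such that
$$x_\ell(s,\ka)=\eta,\qquad \bb=\frac1{\sqrt{1+\eta^2}}\Big(\pm\ell,\ 0,\ -s\,\partial_sx_\ell(s,\ka)\Big).$$
The pair $(\ell,\ka)$ is unique, and $U=(-1)^\ell I$.
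\end{theorem}

The remaining case is elementary.

\begin{proposition}\label{pcirc}
Let $A=B$. Then $\bb$ is a crossing, if and only if $b_1=b_2=0$ and $A^2+(b_3-1)^2=m^2$ for an integer $m\geq1$. In this case $U=(-1)^{m+1}I$.
\end{proposition}

\begin{remark}\label{rcredit}
We will show that $x=x_\ell$, together with a second function $y$, satisfies the system
\begin{equation}\label{sys}
sx_s=-y-\nu x,\qquad sy_s=s^2x+\nu y,\qquad \nu:=\ell+xy .
\end{equation}
The substitution $(2\chi,a)=(ix,-iy)$ turns (\ref{sys}) into the isomonodromic system of Yu.Bibilo and A.Glutsyuk \cite[(6.4)]{bg}, so $-y/(sx)$ solves Painlev\'e 3 equation. That system was introduced for the overdamped Josephson junction, whose monodromy lies in $SU(1,1)$ instead of $SU(2)$. Its Hamiltonian is given in \cite{gl}, where it is also shown that curves of trivial monodromy in the Josephson model land at the zeros of $J_\ell$. The relation of the discrete Bessel kernel to Painlev\'e equations is well known, see \cite{bor}.
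\end{remark}

\subsection{Linear polarization: the crossing curves}

\begin{theorem}\label{tlin}
For all integers $\ell\geq0$, $k\geq1$ there exists an analytic function $\delta_{\ell,k}:(0,j_{\ell,k})\to(0,\infty)$ such that the following statements hold.

1) For $B=0$ a static field is a crossing, if and only if $\ell=|b_1|$ is an integer and either $\delta=0$, or $\delta=\delta_{\ell,k}(A)$ for some $k$ with $j_{\ell,k}>A$.

2) One has $\delta_{\ell,k}'<0$ and $\delta_{\ell,k}<\delta_{\ell,k+1}$.

3) The function $\delta_{\ell,k}$ tends to $2\sqrt{k(k+\ell)}$ as $A\to0$, and to $0$ as $A\to j_{\ell,k}$.
\end{theorem}

\subsection{Elliptic polarization: the nodes and their annihilation}

Let $\bb$ be a crossing. Let $R(t)\in SO(3)$ be the rotation defined by $\mathcal U\sigma_j\mathcal U^{-1}=\sum_iR_{ij}\sigma_i$, and let $\overline R$ be its mean over the period. Variation of constants gives
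$$U(\bb+\mathbf v)=U(\bb)\exp\big(-\pi i\,(\overline R^{\,T}\mathbf v)\cdot\sigma+O(|\mathbf v|^2)\big).$$

\begin{definition}
A crossing is {\it conical}, if $\det\overline R\neq0$. Its {\it chirality} is the sign of $\det\overline R$.
\end{definition}

\begin{theorem}\label{tell}
For all integers $\ell\geq0$, $k\geq1$ there exist an analytic function $S_{\ell,k}(\eta)>0$ of $\eta>0$ and two continuous functions $\beta^\pm_{\ell,k}(s,\eta)$ on the set $0<s\leq S_{\ell,k}(\eta)$, analytic for $s<S_{\ell,k}(\eta)$, such that the following statements hold.

1) For given $s,\eta>0$ the crossings are exactly the points
$$\Big(\pm\frac\ell{\sqrt{1+\eta^2}},\ 0,\ \beta\Big),\qquad \beta=\beta^-_{\ell,k}(s,\eta)\ \text{ or }\ \beta=\beta^+_{\ell,k}(s,\eta),$$
where $(\ell,k)$ runs through the pairs with $S_{\ell,k}(\eta)\geq s$.

2) One has $S_{\ell,k}<S_{\ell,k+1}$ and $S_{\ell,k}'<0$. Moreover,
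$$\lim_{\eta\to0}S_{\ell,k}(\eta)=j_{\ell,k},\qquad\lim_{\eta\to\infty}\eta\,S_{\ell,k}(\eta)=\ell+2k-1 .$$

3) The pairs are nested: for $s\leq S_{\ell,k}(\eta)$ one has
$$\beta^-_{\ell,k+1}<\beta^-_{\ell,k}\leq\beta^+_{\ell,k}<\beta^+_{\ell,k+1},$$
with equality in the middle exactly when $s=S_{\ell,k}(\eta)$.

4) For $s<S_{\ell,k}(\eta)$ the crossings with $b_3=\beta^-_{\ell,k}$ and $b_3=\beta^+_{\ell,k}$ are conical, with chirality $+1$ and $-1$ respectively. For $s=S_{\ell,k}(\eta)$ they are not conical.

5) As $s\to0$, the norm $|\bb|$ of the crossings with $b_3=\beta^\pm_{\ell,k}$ tends to $\ell+2k-1\pm1$.
\end{theorem}

Thus, for a fixed shape of the ellipse, every crossing is already present in an arbitrarily weak field. For each $\ell$ the pairs then annihilate one by one, starting from the innermost.

\begin{theorem}\label{tplan}
For every $\eta>0$ and every $(\ell,k)\neq(0,1)$ the function $\beta^-_{\ell,k}(s,\eta)$ vanishes at exactly one value of $s$. The functions $\beta^-_{0,1}$ and $\beta^+_{\ell,k}$ never vanish.
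\end{theorem}

So for each elliptic polarization the quasienergy gap of the Dirac cone closes exactly once for each pair $(\ell,k)\neq(0,1)$, at the momenta $(\pm\ell/\sqrt{1+\eta^2},0)$. It has no other closings, and all of them have the same chirality.

\subsection{Plan of the proof of main results}

In Subsection 2.1 we bring (\ref{rabi}) to a normal form and prove Proposition \ref{pcirc}. In Subsection 2.2 we construct a family of equations with scalar monodromy, depending on $s$ and $\ka$. Along the curves $\ka=const$ it satisfies (\ref{sys}). In Subsection 2.3 we use Stokes matrices to show that this family contains every crossing, which proves Theorem \ref{texpl}.

It then remains to solve the equation $x_\ell(s,\ka)=\eta$ for $\ka$. To do this, we study $x_\ell/\ka$ as a meromorphic function of the complex variable $w=\ka^2$. In Subsection 2.4 we show that its poles are real and that the Hamiltonian of (\ref{sys}) increases with $w$. In Subsection 2.5 we show that its zeros are also real, and that they all lie to the right of the poles. This yields Theorem \ref{tlin}. It also implies that $|x_\ell|$ has exactly one critical point between neighbor zeros, see Subsection 2.6. Theorems \ref{tell} and \ref{tplan} are deduced in Subsections 2.7 and 2.8.

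\section{Proof of main results}

\subsection{Normal form. Proof of Proposition \ref{pcirc}}

Conjugation by $\sigma_3$ combined with the shift $t\mapsto t+\pi$ replaces $\bb$ by $(-b_1,-b_2,b_3)$. It preserves the crossings and $\det\overline R$. Hence it suffices to consider $b_1\leq0$.

Set $z=e^{it}$. For real $x$, $y$ and $\nu=\ell+xy$ consider the system
\begin{equation}\label{nf}
z\psi_z=\mcl\psi,\qquad
\mcl=\frac12\begin{pmatrix}\frac s2(z+z^{-1})-\nu& sxz^{-1}+y\\ sxz+y&\nu-\frac s2(z+z^{-1})\end{pmatrix}.
\end{equation}
On the unit circle this is the Schr\"odinger equation in the field $-(y+sx\cos t,\ sx\sin t,\ s\cos t-\nu)$. Let $x\geq0$ and pass to the positively oriented orthonormal frame
$$-\frac{(x,0,1)}{\sqrt{1+x^2}},\qquad(0,-1,0),\qquad\frac{(-1,0,x)}{\sqrt{1+x^2}} .$$
Then (\ref{nf}) becomes (\ref{rabi}) with
\begin{equation}\label{dict}
\eta=x,\qquad \bb=\frac1{\sqrt{1+x^2}}\big(-\ell,\ 0,\ \ell x+(1+x^2)y\big).
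\end{equation}
Note that $b_3$ is an increasing function of $y$. Set
$$\mch(x,y,s)=\tfrac12\big(y^2+\nu^2+s^2x^2-\ell^2\big).$$
System (\ref{sys}) reads $sx_s=-\mch_y$, $sy_s=\mch_x$, and one has
\begin{equation}\label{norm}
|\bb|^2+B^2=2\mch+\ell^2 .
\end{equation}

\begin{proof}[Proof of Proposition \ref{pcirc}]
Let $\alpha=b_1+ib_2\neq0$. We use Ince's argument \cite{ince}. The Fourier coefficients $(u_n,v_n)$ of a periodic or antiperiodic solution satisfy
$$-(2n+b_3)u_n=\bar\alpha v_n+Av_{n+1},\qquad -(2n-b_3)v_n=Au_{n-1}+\alpha u_n .$$
This is a three-term recurrence on the sequence $\dots,u_{n-1},v_n,u_n,v_{n+1},\dots$ with off-diagonal coefficients of moduli $A$ and $|\alpha|$. The Wronskian of two solutions has constant modulus. So two decaying solutions are proportional, and $U\neq\pm I$.

If $\alpha=0$, the substitution $\psi=e^{-it\sigma_3/2}\varphi$ gives $U=-\exp\big(-\pi i(A\sigma_1+(b_3-1)\sigma_3)\big)$, and the statement follows.
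\end{proof}

\subsection{A family of systems with scalar monodromy}

From now on $\ell\geq0$ is a fixed integer. We write $w=\ka^2$, $x=x_\ell(s,\ka)$ and
$$\tau(s,w)=\det(1+wK),\qquad h(s,w)=s\,\partial_s\log\tau,\qquad y=-\frac{sx_s+\ell x}{1+x^2}.$$
For a function $p(z)$ set $\check p(z)=p(1/z)$. Let
$$E=z^{-\ell/2}e^{\frac s4(z-1/z)},\qquad\text{so that}\qquad E^2=\sum_{n\in\zz}J_{\ell+n}(s)z^n .$$
Consider the following equations on two square-summable sequences:
\begin{equation}\label{glm}
p_0=1,\qquad q_j=\ka\sum_{k\geq0}J_{\ell+j+k}\,p_k\quad(j\geq0),\qquad p_j=-\ka\sum_{k\geq0}J_{\ell+j+k}\,q_k\quad(j\geq1).
\end{equation}
These are Gelfand--Levitan--Marchenko equations of Ablowitz--Ladik type \cite{al}. With $p'=(p_{j+1})_{j\geq0}$ they read $q=\ka(f+\sj p')$, $p'=-\ka\sj q$. So for $\tau\neq0$ they have the unique solution with $q=\ka(1+wK)^{-1}f$. In particular, $q_0=x$. By (\ref{glm}), both sequences decay faster than exponentially, and the functions $p(z)=\sum p_jz^j$, $q(z)=\sum q_jz^j$ are entire.

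Equations (\ref{glm}) say exactly that $p_0=1$ and that the matrix
\begin{equation}\label{defg}
G=\begin{pmatrix}\check p&\ka E^2\check p-q\\ \check q&p+\ka E^2\check q\end{pmatrix}
\ \text{ is holomorphic at }z=\infty,\qquad G(\infty)=\begin{pmatrix}1&0\\x&c\end{pmatrix}
\end{equation}
for some $c$. Its determinant $p\check p+q\check q$ is holomorphic for $0<|z|\leq\infty$ and invariant under $z\mapsto1/z$. Hence it is the constant $c$.

Let now $s>0$, $\ka\in\rr$. The coefficients $p_j$, $q_j$ are real, so $c=|p|^2+|q|^2>0$ on the unit circle. Denote by $e_{12}$, $e_{21}$ the off-diagonal matrix units and set
\begin{equation}\label{defphi}
\Phi=\frac1{\sqrt c}\begin{pmatrix}\check p&-q\\ \check q&p\end{pmatrix}E^{\sigma_3}=\frac1{\sqrt c}\,G\,E^{\sigma_3}(1-\ka e_{12}).
\end{equation}
Then $\Phi\in SU(2)$ on the unit circle, $\Phi(1/z)^T=\Phi(z)^{-1}$, and a circuit around the origin multiplies $\Phi$ by $(-1)^\ell$.

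\begin{proposition}\label{plax}
For $s>0$, $\ka\in\rr$ the matrix $\Phi$ solves (\ref{nf}), the functions $x$, $y$ satisfy (\ref{sys}), and
\begin{equation}\label{hham}
h=\mch(x,y,s),\qquad h_s=sx^2 .
\end{equation}
\end{proposition}

\begin{proof}
The matrices $\mcl=z\Phi_z\Phi^{-1}$ and $\mcn=\Phi_s\Phi^{-1}$ are traceless and holomorphic on $\cc^*$, with real Laurent coefficients. They satisfy $\mcl(1/z)^T=\mcl(z)$ and $\mcn(1/z)^T=-\mcn(z)$. The last factor in (\ref{defphi}) depends neither on $z$, nor on $s$. So (\ref{defg}) gives their behavior at infinity, and we get
$$\mcl=\tfrac s4(zP+z^{-1}P^T)+L_0,\qquad \mcn=\tfrac14(zP-z^{-1}P^T)+N_0,$$
$$P=G(\infty)\sigma_3G(\infty)^{-1}=\begin{pmatrix}1&0\\2x&-1\end{pmatrix},\qquad L_0=\frac12\begin{pmatrix}-\nu&y\\y&\nu\end{pmatrix},\qquad N_0=\frac\theta2\begin{pmatrix}0&1\\-1&0\end{pmatrix}.$$
For the moment $\nu$, $y$, $\theta$ denote unknown real numbers. Write the equation $z\psi_z=\mcl\psi$ for the first column of $\Phi$ in Laurent coefficients. With $p_n=q_n=0$ for $n<0$, this gives
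\begin{align}
-2np_n&=(\ell-\nu)p_n+sxq_{n-1}+yq_n,\label{ra}\\
s(q_{n+1}+q_{n-1})-(2n+\ell+\nu)q_n&=sxp_{n+1}+yp_n.\label{rb}
\end{align}
For $n=0$ equation (\ref{ra}) yields $\nu=\ell+xy$. Thus $\mcl$ has the form (\ref{nf}).

The coefficients of $z$ and $z^0$ in the compatibility condition $\mcl_s-z\mcn_z+[\mcl,\mcn]=0$ are
$$sP_s=[P,L_0-sN_0],\qquad \partial_sL_0=\tfrac s8[P,P^T]+[N_0,L_0].$$
The $(1,2)$ entry of the first equation gives $\theta=y/s$. Its $(2,1)$ entry gives $sx_s=-y-\nu x$, so $y$ is the function defined above. The $(1,2)$ entry of the second equation gives $sy_s=s^2x+\nu y$. This proves (\ref{sys}).

Equation (\ref{rb}) for $n=0$ and equation (\ref{ra}) for $n=1$ are
$$s(q_1-xp_1)=y+(\ell+\nu)x,\qquad -2p_1=sx^2+y(q_1-xp_1).$$
Hence $-sp_1=\mch$. Set $g=\sj e_0$. The identity $2J_n'=J_{n-1}-J_{n+1}$ and telescoping give $K_s=\frac12(fg^T+gf^T)$. Therefore
$$\partial_s\log\tau=w\tr\big((1+wK)^{-1}K_s\big)=w\big\langle(1+wK)^{-1}f,g\big\rangle=\ka\langle q,g\rangle=-p_1 .$$
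Thus $h=\mch$. Since (\ref{sys}) is Hamiltonian, $h_s$ equals the partial derivative $\mch_s=sx^2$.
\end{proof}

We also need complex values of $\ka$. One has
\begin{equation}\label{defn}
x=\ka\,\frac{N(s,w)}{\tau(s,w)},\qquad N=\det(1+wK+fe_0^T)-\det(1+wK),
\end{equation}
and $N$, $\tau$ are entire in $(s,w)$. The set $\Omega=\{(s,\ka)\in\cc^2:\ \tau\neq0,\ 1+x^2\neq0\}$ is connected. By analytic continuation, (\ref{sys}), (\ref{ra}), (\ref{rb}) and $h=\mch$ hold on $\Omega$. The identity $h_s=sx^2$ holds wherever $\tau\neq0$.

\begin{lemma}\label{linj}
Let $s>0$. The map $\ka\mapsto(x,y)$ is injective on the set $\{\ka\in\cc:(s,\ka)\in\Omega\}$.
\end{lemma}

\begin{proof}
Suppose that two values of $\ka$ give the same $(x,y)$. By uniqueness for (\ref{sys}), the two functions $x$ coincide near $s$. They are meromorphic in $s\in\cc$, so they coincide identically. But (\ref{defx}) shows that $x/J_\ell\to\ka$ as $s\to0$.
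\end{proof}

\subsection{Stokes matrices. Proof of Theorem \ref{texpl}}

We recall a classical theorem, see \cite{bjl,fikn}. Consider a $2\times2$ system $\psi_z=(\Lambda+Qz^{-1}+O(z^{-2}))\psi$ near infinity. Suppose that $\Lambda_0=G_0^{-1}\Lambda G_0$ is diagonal with distinct entries, and let $\Theta$ be the diagonal part of $G_0^{-1}QG_0$. Then the following statements hold.

-- There is a unique formal solution $\widehat G\,z^\Theta e^{\Lambda_0z}$, where $\widehat G=G_0+O(z^{-1})$ is a power series in $z^{-1}$.

-- The monodromy is conjugate to $e^{2\pi i\Theta}C_1C_2$, where $C_1$, $C_2$ are unipotent triangular matrices of opposite types (the Stokes matrices).

-- If $C_1=C_2=I$, then $\widehat G$ converges.

If the monodromy is scalar, then $C_1C_2$ is diagonal, which forces $C_1=C_2=I$. So in this case $\widehat G$ converges and the monodromy equals $e^{2\pi i\Theta}$. This observation is also used in \cite[proposition 4.6]{bg}.

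\begin{proposition}\label{pconv}
Let $s>0$, $x^*,y^*\in\rr$. If system (\ref{nf}) with parameters $x^*$, $y^*$ has scalar monodromy, then $(x^*,y^*)=(x,y)(s,\ka)$ for some real $\ka$.
\end{proposition}

\begin{proof}
For (\ref{nf}) one has $\Lambda_0=\frac s4\sigma_3$ and $\Theta=-\frac\ell2\sigma_3$. By the above theorem, there is a fundamental matrix $\widetilde GE^{\sigma_3}$, where $\widetilde G$ is holomorphic at infinity and $\widetilde G(\infty)=1+x^*e_{21}$. It extends holomorphically to $\cc^*$, since the system has no singularities there. Its coefficients are real, by uniqueness of the formal solution.

Write the first column of $\widetilde G$ as $(\check p,\check q)^T$. Then $p$, $q$ are entire, $p_0=1$ and $q_0=x^*$. Since $\mcl$ is traceless and $\mcl(1/z)=\mcl(z)^T$, the vector $(-q,p)^TE^{-1}$ is also a solution. Let $\widetilde G_2$ be the second column of $\widetilde G$. Expanding this solution in our basis gives real constants $c$, $\ka$ with
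$$(-q,p)^TE^{-1}=c\,\widetilde G_2E^{-1}-\ka\,(\check p,\check q)^TE .$$
This is (\ref{defg}), so $p$, $q$ solve (\ref{glm}). Hence the corresponding matrix $\Phi$ solves the given system, and Proposition \ref{plax} gives the statement.
\end{proof}

\begin{proof}[Proof of Theorem \ref{texpl}]
The fields listed in the theorem are crossings with $U=(-1)^\ell I$, by Proposition \ref{plax} and (\ref{dict}).

Conversely, let $\bb$ be a crossing with $b_1\leq0$. In the variable $z$ equation (\ref{rabi}) has $\Lambda=-\frac14(A\sigma_1-iB\sigma_2)$, with eigenvalues $\pm\frac s4$, and $Q=-\frac12\bb\cdot\sigma$. The entries of $\Theta$ are
$$\pm\frac2s\tr(\Lambda Q)=\pm\frac{Ab_1-iBb_2}{2s}.$$
Since $e^{2\pi i\Theta}=\pm I$, we get that $Bb_2=0$ and that $\ell=-Ab_1/s$ is an integer. Thus $\bb$ has the form (\ref{dict}), and Proposition \ref{pconv} applies. Uniqueness follows from Lemma \ref{linj}.
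\end{proof}

\subsection{The poles. Monotonicity of the Hamiltonian}

\begin{lemma}\label{lpole}
Let $\tau(s_0,w)=0$, $s_0>0$. Then $s_0$ is a simple zero of $\tau(\cdot,w)$, and $N(s_0,w)\neq0$.
\end{lemma}

\begin{proof}
One has $\tau(0,w)=1$, since $K=0$ for $s=0$. So the zero has a finite order $m$, and
$$sx^2=h_s=-\frac{ms_0}{(s-s_0)^2}+\dots$$
Hence $x$ has a simple pole at $s_0$ with residue $r$, where $r^2=-m$. In particular, the points $(s,\ka)$ with $s\neq s_0$ close to $s_0$ lie in $\Omega$. By definition, $y$ is holomorphic at $s_0$ and $y(s_0)=s_0/r$. The second equation in (\ref{sys}) reads
$$sy_s-\ell y=x(s^2+y^2).$$
Its left-hand side is bounded, so $s_0^2+y(s_0)^2=0$. Thus $r^2=-1$ and $m=1$. Since $x$ has a pole, $N(s_0,w)\neq0$.
\end{proof}

For $s>0$ let $\mu_1(s)\geq\mu_2(s)\geq\dots$ be the positive eigenvalues of $K\neq0$. The zeros of $\tau(s,\cdot)$ are the points $-1/\mu_j$. Let $\zeta(s)=-1/\mu_1(s)<0$ be the largest of them.

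\begin{proposition}\label{pmon}
For $s>0$ and $w>\zeta(s)$ one has $h_w>0$. Moreover, $h(s,0)=0$, and $h\to-\infty$ as $w\downarrow\zeta(s)$.
\end{proposition}

\begin{proof}
Let $\mu>0$ be an eigenvalue of $K(s_0)$. The nearby eigenvalues of $K(s)$ form finitely many analytic branches $\tilde\mu_i(s)$, see \cite[chapter VII]{kato}. Up to a non-vanishing factor, $\tau(s,-1/\mu)$ equals $\prod_i(\mu-\tilde\mu_i(s))$. By Lemma \ref{lpole}, there is only one branch, and its derivative at $s_0$ is non-zero.

Extend $\mu_j$ by zero where it is undefined. It is then continuous on $[0,\infty)$ and vanishes at $0$. On each maximal interval where it is positive, it is monotone and tends to zero at the left end. Hence $\mu_j'>0$ there.

For a unit eigenvector $v_j$ one has $\langle K_sv_j,v_j\rangle=\mu_j'$. For $v\in\ker K=\ker\sj$ one has $\langle K_sv,v\rangle=0$. Therefore
$$h=sw\tr\big((1+wK)^{-1}K_s\big)=\sum_j\frac{s\,w\,\mu_j'}{1+w\mu_j},$$
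where $\sum\mu_j'<\infty$, because $K_s$ has finite rank. All the statements follow from this formula.
\end{proof}

\subsection{The zeros. Proof of Theorem \ref{tlin}}

Consider the eigenvalue problem
\begin{equation}\label{jac}
(n+\ell)q_n-\frac s2(q_{n-1}+q_{n+1})=\frac\la n\,q_n\quad(n\geq1),\qquad q_0=0 .
\end{equation}
Recurrences of this kind appear in \cite{at}, and for the Josephson model in \cite{bt}. The substitution $q_n=\sqrt n\,v_n$ turns (\ref{jac}) into the eigenvalue problem for a symmetric Jacobi matrix with diagonal $n(n+\ell)$ and off-diagonal $-\frac s2\sqrt{n(n+1)}$. The off-diagonal part is relatively compact with respect to the diagonal. So this is an analytic family of self-adjoint operators, bounded below and with compact resolvent \cite[chapter VII]{kato}. For $s>0$ an eigenvector is determined by $v_1$. Hence the eigenvalues
$$\la_1(s)<\la_2(s)<\dots,\qquad\la_k(0)=k(k+\ell),$$
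are simple and analytic for $s\geq0$, and they tend to infinity with $k$.

\begin{lemma}\label{lbes}
The eigenvalue $\la_k(s)$ is positive for $s<j_{\ell,k}$ and negative for $s>j_{\ell,k}$.
\end{lemma}

\begin{proof}
For $\la=0$ the only decaying solution of the recurrence is $q_n=J_{\ell+n}(s)$, up to a factor. So $0$ is an eigenvalue, if and only if $J_\ell(s)=0$. At such a point the first variation formula and (\ref{jac}) give
$$\la'\sum\frac{q_n^2}n=-\sum q_nq_{n+1}=-\frac1s\sum(n+\ell)q_n^2<0 .$$
Thus each $\la_k$ vanishes at most once and changes sign there. The eigenvalues are ordered, so $\la_k$ vanishes at the $k$-th zero of $J_\ell$.
\end{proof}

\begin{proposition}\label{pzero}
For all $s>0$, $k\geq1$ the equation $h(s,w)=2\la_k(s)$ has a unique solution $w_k(s)>\zeta(s)$. It is analytic in $s$ and has the sign of $\la_k(s)$. The points $w_k(s)$ are all the complex zeros of $N(s,\cdot)$.
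\end{proposition}

\begin{proof}
Let $\la_k(s)>0$, and let $q$ be the eigenvector in (\ref{jac}). Set
$$y^*=2\sqrt{\la_k},\qquad p_0=\frac{sq_1}{y^*},\qquad p_n=-\frac{y^*q_n}{2n}\quad(n\geq1).$$
Then (\ref{ra}) and (\ref{rb}) hold with $(x,y)=(0,y^*)$. So on the unit circle $(\check p,\check q)^TE$ is a solution of (\ref{nf}) with multiplier $(-1)^\ell$. The monodromy lies in $SU(2)$, hence it is scalar. By Proposition \ref{pconv}, there is a real $\ka\neq0$ with $(x,y)=(0,y^*)$. At this point $N=0$ and $h=\mch=2\la_k$.

Since $\la_k\to\infty$, the function $h(s,\cdot)$ is unbounded from above. By Proposition \ref{pmon}, it is a diffeomorphism $(\zeta,\infty)\to\rr$ fixing $0$. This defines the analytic functions $w_k(s)$. We have shown that $N(s,w_k(s))=0$ for $s<j_{\ell,k}$. By analyticity, this holds for all $s>0$.

Conversely, let $N(s,w)=0$, $w\in\cc$. If $w=0$, then $J_\ell(s)=0$, and $w=w_k(s)$ for some $k$ by Lemma \ref{lbes}. Let $w=\ka^2\neq0$. By Lemma \ref{lpole}, $\tau\neq0$. So $x=0$ and $(s,\ka)\in\Omega$. Lemma \ref{linj} shows that $y\neq0$, since $(x,y)=(0,0)$ for $\ka=0$. For $x=0$ equations (\ref{ra}) and (\ref{rb}) give $sq_1=y$ and (\ref{jac}) with $\la=y^2/4$. Hence $y^2=4\la_k(s)$ for some $k$, and $w_k(s)\neq0$.

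At the two points $\pm\sqrt{w_k(s)}$ one also has $x=0$ and $y^2=2h=4\la_k(s)$. The function $y$ is odd in $\ka$, so at one of them it takes the same value as at $\ka$. By Lemma \ref{linj}, $w=w_k(s)$.
\end{proof}

For $0<s<j_{\ell,k}$ set $\ka_k(s)=\sqrt{w_k(s)}$. For $s\geq j_{\ell,k}$ set $\ka_k(s)=0$, and put $\ka_0=0$, $\la_0=0$. The positive zeros of $x(s,\cdot)$ are the non-zero numbers $\ka_k(s)$. They increase with $k$ and tend to infinity.

\begin{lemma}\label{lcurve}
On the interval $(0,j_{\ell,k})$ one has $\ka_k'<0$ and $\la_k'<0$. The function $\ka_k$ maps this interval onto $(0,\infty)$.
\end{lemma}

\begin{proof}
At $\ka=\ka_k(s)$ one has $sx_s=-y\neq0$. Differentiating the identity $x(s,\ka_k(s))=0$ shows that $\ka_k'\neq0$. The function $\ka_k$ is positive and tends to zero at $j_{\ell,k}$, so $\ka_k'<0$. By (\ref{hham}) and Proposition \ref{pmon},
$$2\la_k'=h_s+h_ww_k'=h_ww_k'<0 .$$
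Finally, as $s\to0$, the function $h$ tends to zero uniformly for bounded $w$, while $2\la_k\to2k(k+\ell)$. Hence $\ka_k\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tlin}]
For $B=0$ one has $s=A$. By Theorem \ref{texpl}, the crossings are given by $|b_1|=\ell$, $x=0$ and $\delta=|y|$. The solution $\ka=0$ gives $\delta=0$, and the solutions $\pm\ka_k(s)\neq0$ give $\delta_{\ell,k}=2\sqrt{\la_k}$. It remains to apply Lemmas \ref{lbes} and \ref{lcurve}.
\end{proof}

\subsection{The arches}

For $0<s<j_{\ell,k}$ set
$$I_k(s)=(\ka_{k-1}(s),\ka_k(s)),\qquad M_k(s)=\max_{\ka\in I_k(s)}|x|,\qquad\epsilon_k=(-1)^{k-1}.$$
The set $\{(s,\ka):\ka\in I_k(s)\}$ is connected, and $x\neq0$ on it. It contains the points with $j_{\ell,k-1}<s<j_{\ell,k}$ and small $\ka>0$, where $x$ has the sign of $J_\ell(s)$; here $j_{\ell,0}=0$. Therefore $\epsilon_kx>0$ on this set.

\begin{proposition}\label{puni}
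The function $\ka\mapsto|x|$ has exactly one critical point in $I_k(s)$, and it is a non-degenerate maximum. The function $M_k$ is analytic, $M_k'<0$, and $M_k\to0$ as $s\to j_{\ell,k}$.
\end{proposition}

\begin{proof}
Expanding (\ref{defx}) in eigenvectors of $K$ gives $|N|\leq\|f\|\prod_j(1+|w|\mu_j)$, and $|\tau|$ is bounded by the same product. Since $\sj$ is of trace class, $\sum\sqrt{\mu_j}<\infty$. So $N$ and $\tau$ have order at most $\frac12$ in $w$. By Hadamard's theorem, (\ref{defn}) and Proposition \ref{pzero}, for $w>0$ one has
$$F(w):=(w-\zeta)\,\partial_w\log|x|=\frac12\,\frac{w-\zeta}w+\sum_i\frac{w-\zeta}{w-w_i}-\sum_j\frac{w-\zeta}{w+1/\mu_j}.$$
The zeros $w_i$ are counted with multiplicities, and the series converge locally uniformly. The derivative of $\frac{w-\zeta}{w-a}$ equals $\frac{\zeta-a}{(w-a)^2}$. The points $0$ and $w_i$ are greater than $\zeta$, while $-1/\mu_j\leq\zeta$. Hence $F'<0$. On the interval corresponding to $I_k(s)$ the function $F$ goes from $+\infty$ to $-\infty$. This proves the first statement.

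By the implicit function theorem, $M_k$ is analytic and $M_k'=\epsilon_kx_s$ at the critical point. At this point $x_\ka=0$, so
$$0<h_\ka=\mch_y\,y_\ka=-sx_s\,y_\ka .$$
Thus $M_k'\neq0$. As $s\to j_{\ell,k}$, one has $\ka_k\to0$, and hence $M_k\to0$. Therefore $M_k'<0$.
\end{proof}

The {\it $k$-th arch} is the curve $\ka\mapsto\epsilon_k(x,y)$, $\ka\in\overline{I_k(s)}$, in the half-plane $x\geq0$. It is the image of $\epsilon_k\overline{I_k(s)}$ under the odd map $\ka\mapsto(x,y)$. By Proposition \ref{puni}, it is the union of the graphs of two functions on the segment $[0,M_k(s)]$. Denote by $y_k^-$ the one traversed first and by $y_k^+$ the one traversed second.

\begin{lemma}\label{lnest}
Let $s<j_{\ell,k}$. Then $M_k<M_{k+1}$. On $[0,M_k]$ one has $y^-_{k+1}<y^-_k\leq y^+_k<y^+_{k+1}$, with equality in the middle only at the point $M_k$.
\end{lemma}

\begin{proof}
Let $\ka=\ka_k(s)$. Since $\ka_k$ decreases, $\ka\in I_k(s')$ for $s'$ slightly less than $s$. So $\epsilon_kx_s\leq0$ at $(s,\ka)$, and $\epsilon_ky=-\epsilon_ksx_s=2\sqrt{\la_k}$. Therefore
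$$y_k^+(0)=2\sqrt{\la_k},\qquad y_k^-(0)=-2\sqrt{\max(\la_{k-1},0)} .$$
Thus all the three inequalities are strict at $x=0$. By Lemma \ref{linj}, different arches do not meet for $x>0$, and the two halves of one arch meet only at its tip. So the inequalities persist on $[0,\min(M_k,M_{k+1})]$. They would fail at the point $M_{k+1}$, where $y^-_{k+1}=y^+_{k+1}$. Hence $M_k<M_{k+1}$.
\end{proof}

By (\ref{dict}), each point of an arch defines a field with $B=sx$. Set $\rho^2=|\bb|^2+B^2$ and $n=\ell+2k-1$. By (\ref{norm}), $\rho^2=2h+\ell^2$. So $\rho$ increases along the $k$-th arch, and its values at the endpoints tend to $n-1$ and $n+1$ as $s\to0$. For small $s$ the arch therefore contains a unique point with $\rho^2=n^2+1$. We call it the {\it middle point}.

\begin{lemma}\label{lweak}
As $s\to0$, the value of $B$ at the middle point tends to $n$, and $sM_k(s)\to n$.
\end{lemma}

\begin{proof}
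Take a sequence $s\to0$ and a point on each of the corresponding arches. The fields are bounded. Consider any limit field. It has $A=B$, $U=(-1)^\ell I$ and $n-1\leq\rho\leq n+1$.

If $B=0$, then $U=\exp(-\pi i\,\bb\cdot\sigma)$. So $\rho=|\bb|$ is an integer of the same parity as $\ell$, that is, $\rho=n\pm1$.

If $B>0$, then Proposition \ref{pcirc} gives $b_1=b_2=0$ and $B^2+(b_3-1)^2=m^2$, where $m$ has the same parity as $n$. Then $\rho^2=m^2-1+2b_3$ lies strictly between $(m-1)^2$ and $(m+1)^2$. Hence $m=n$ and $B\leq n$.

Thus $B\leq n$ in all cases. If $\rho^2=n^2+1$, then we are in the second case with $b_3=1$, so $B=n$. This proves both statements.
\end{proof}

\subsection{Chirality. Proof of Theorem \ref{tell}}

\begin{lemma}\label{lchir}
At the crossing with parameter $\ka\neq0$ one has $\det\overline R=x\,x_\ka/\ka$.
\end{lemma}

\begin{proof}
A rotation of the frame does not change $\det\overline R$. Neither does replacing $\mathcal U$ by $\Phi$, which differs from it by a constant factor in $SU(2)$. So we need the determinant of the three vectors $V_j=\langle\Phi\sigma_j\Phi^{-1}\rangle$ in the basis $\sigma_1,\sigma_2,\sigma_3$. Here the brackets denote the mean over the unit circle. The mean of a function holomorphic for $1\leq|z|\leq\infty$ is its value at infinity.

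By (\ref{defphi}), $G\sigma_3G^{-1}=\Phi(\sigma_3-2\ka e_{12})\Phi^{-1}$. Taking means gives
$$V_3-\ka(V_1+iV_2)=P=\sigma_3+x\sigma_1-ix\sigma_2 .$$
The matrices $V_j$ are Hermitian, hence
\begin{equation}\label{v23}
V_3-\ka V_1=x\sigma_1+\sigma_3,\qquad V_2=\frac x\ka\,\sigma_2 .
\end{equation}

Set $\gamma=c_\ka/c$. Differentiating (\ref{defphi}) in $\ka$ and taking means gives
$$\langle\Phi_\ka\Phi^{-1}\rangle+\langle\Phi e_{12}\Phi^{-1}\rangle=G_\ka G^{-1}(\infty)-\frac\gamma2I=\begin{pmatrix}-\gamma/2&0\\x_\ka-x\gamma&\gamma/2\end{pmatrix}.$$
The symmetry $\Phi(1/z)^T=\Phi(z)^{-1}$ implies that the first mean is antisymmetric and that the transpose of the second one is $\langle\Phi e_{21}\Phi^{-1}\rangle$. Adding the transposed equality yields
$$V_1=(x_\ka-x\gamma)\sigma_1-\gamma\sigma_3 .$$
Together with (\ref{v23}), this gives the determinant $\frac x\ka\big((x_\ka-x\gamma)+x\gamma\big)=x\,x_\ka/\ka$.
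\end{proof}

\begin{proof}[Proof of Theorem \ref{tell}]
By Proposition \ref{puni} and Lemma \ref{lweak}, $M_k$ is a decreasing analytic diffeomorphism $(0,j_{\ell,k})\to(0,\infty)$, and $sM_k(s)\to\ell+2k-1$ as $s\to0$. Let $S_{\ell,k}$ be its inverse. Statement 2) follows from this and from the inequality $M_k<M_{k+1}$.

Every real $\ka$ with $x>0$ lies in exactly one of the intervals $\epsilon_kI_k(s)$. So, by Theorem \ref{texpl}, the crossings with given $\ell$ and $b_1\leq0$ correspond to the intersections of the arches with the line $x=\eta$. The $k$-th arch meets this line, if and only if $s\leq S_{\ell,k}(\eta)$. Let $\beta^\pm_{\ell,k}$ be the value of $b_3$ in (\ref{dict}) at the point $(\eta,y_k^\pm(\eta))$. These functions are continuous, and they are analytic where $x_\ka\neq0$, that is, for $s<S_{\ell,k}(\eta)$. This proves Statement 1). Statement 3) follows from Lemma \ref{lnest}.

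By Lemma \ref{lchir}, $\det\overline R=\partial_w(x^2)$. This derivative is positive on the first half of an arch, zero at its tip and negative on the second half. This is Statement 4).

Finally, fix $\eta$ and let $s\to0$. Then $B=s\eta\to0$. By the proof of Lemma \ref{lweak}, the only possible limits of $|\bb|$ are $n\pm1$. At the middle point one has $x\to\infty$. So for small $s$ the middle point lies on the arch between its two intersections with the line $x=\eta$. Hence $\rho^2<n^2+1$ at the first intersection and $\rho^2>n^2+1$ at the second one. Statement 5) follows.
\end{proof}

\subsection{Crossings in the plane. Proof of Theorem \ref{tplan}}

By Theorem \ref{texpl}, the condition $b_3=0$ means that $x_s=0$. Let $s_k(\ka)$ be the function inverse to $\ka_k$, see Lemma \ref{lcurve}, and put $s_0=0$. Then $\ka\in I_k(s)$, if and only if $s_{k-1}(\ka)<s<s_k(\ka)$.

Consider a point with $s,\ka>0$, $x\neq0$ and $x_s=0$. There one has $y=-\ell x/(1+x^2)$, and therefore
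$$2h=x^2\Big(s^2-\frac{\ell^2}{1+x^2}\Big),\qquad \mch_x=x\Big(s^2-\frac{\ell^2}{(1+x^2)^2}\Big),\qquad\mch_y=0 .$$
By Proposition \ref{pmon}, $h>0$. Hence $x\,\mch_x>0$. At the same point,
$$s^2x_{ss}=-(1+x^2)\,\mch_x,\qquad 0<h_\ka=\mch_x\,x_\ka .$$
So the point is a non-degenerate maximum of $|x|$ as a function of $s$, and $\partial_\ka|x|>0$ there. The latter inequality means that the point lies on the first half of an arch, away from the tip. Thus $\beta^+_{\ell,k}$ never vanishes.

Let $(\ell,k)=(0,1)$. On the interval $(0,s_1(\ka))$ one has $sy_s=x(s^2+y^2)>0$, and $y=0$ at $s=0$. Hence $y>0$ and $b_3>0$, so $\beta^-_{0,1}$ never vanishes.

Let $(\ell,k)\neq(0,1)$. Then $x$ vanishes at both ends of the interval $(s_{k-1}(\ka),s_k(\ka))$. Since all the critical points of $|x|$ in this interval are non-degenerate maxima, there is exactly one of them. The maximal value $m(\ka)$ is analytic in $\ka$, and $m'=\partial_\ka|x|>0$. It tends to zero as $\ka\to0$. As $\ka\to\infty$, one has $s_k\to0$, while (\ref{hham}) gives
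$$\int_{s_{k-1}}^{s_k}sx^2\,ds=2\la_k(s_k)-2\la_{k-1}(s_{k-1})\ \longrightarrow\ 2(\ell+2k-1)>0 .$$
Hence $m(\ka)\to\infty$. So for each $\eta>0$ the equation $m(\ka)=\eta$ has exactly one solution, and $\beta^-_{\ell,k}(\cdot,\eta)$ has exactly one zero. Theorem \ref{tplan} is proved. \qed

\end{document}
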